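\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\CDC}{CDC}
\DeclareMathOperator{\LC}{LC}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\tikzset{lnode/.style={circle,white,fill=black!60,inner sep=1.5pt,font=\scriptsize},
         bar/.style={line width=1.3pt,black!50}}

\begin{document}

\title{Sharp Bounds for the Constant Distance Criterion of Movability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
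A graph is movable if, for suitable edge lengths, it has infinitely many non-congruent injective realizations in the plane. Grasegger, Legersk\'y and Schicho proved that the constant distance closure of a movable graph is not complete. They showed that the converse holds up to 8 vertices and fails for a graph with 25 vertices. We determine the exact range of the converse in terms of order and minimum degree: a counterexample with $n$ vertices and minimum degree at least $d$ exists if and only if $n\geq 9$ and $d\leq\max\{n/3+1,\,2n/5\}$. For every $n\geq 9$ we also construct a counterexample with $2n-2$ edges, which is within one of the minimum. By means of a stronger necessary condition, we prove that a graph of minimum degree greater than $n/3+1$ is movable if and only if it is bipartite, has a cut vertex, or has a matching cut. This degree bound is sharp as well.
\end{abstract}

\section{Introduction}

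A basic question of Rigidity Theory is whether a graph placed in the plane can be deformed while its edges keep their lengths. The graph is called movable if this is possible for some placement in which no two vertices coincide. Edges are allowed to cross and to overlap.

For generic placements, the question is answered by the theorem of Pollaczek-Geiringer~\cite{Geiringer} and Laman~\cite{Laman}. The minimal generically rigid graphs, known as Laman graphs, have $n$ vertices and $2n-3$ edges. In particular, every graph with fewer edges is movable.

Graphs with more edges may still move in special positions. Dixon~\cite{Dixon} found two motions of $K_{3,3}$, one of which extends to all bipartite graphs. The motions of complete bipartite graphs are classified in~\cite{MaeharaTokushige,WalterHusty,KovalevOrevkov}, and those of several other small graphs in~\cite{GLSclassification}. Dense movable graphs are constructed in~\cite{Biswas}, while Raz and Solymosi~\cite{RazSolymosi} find rigid parts in dense frameworks with no three collinear vertices. If non-adjacent vertices may coincide, then a motion exists exactly when the graph has a NAC-coloring~\cite{GLSflexible}; see~\cite{Clinch} for recent results on these colorings.

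The work closest to ours is by Grasegger, Legersk\'y and Schicho~\cite{GLS}. They use NAC-colorings to define the constant distance closure of a graph, and prove that a graph whose closure is complete is not movable. Their main result says that for at most 8 vertices this is the only obstruction. We call a graph \emph{deceptive} if it is not movable although its closure is not complete. The deceptive graph presented in~\cite{GLS}, which is due to Jord\'an, has 25 vertices. It arises from a 5-cycle by replacing each vertex with five copies, and the same argument works with three copies. We are not aware of any smaller example in the literature.

We ask for which orders and minimum degrees deceptive graphs exist, and we answer this completely (Theorem~\ref{thm:main}). There is a deceptive graph with $n$ vertices and minimum degree at least $d$ if and only if
\[
	n\geq 9 \qquad\text{and}\qquad d\leq\max\Big\{\frac n3+1,\ \frac{2n}5\Big\}\,.
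\]
Thus the bound of 8 vertices is optimal, but the criterion of~\cite{GLS} is exact for graphs of every order once the minimum degree exceeds this threshold. We also give a deceptive graph with $2n-2$ edges for every $n\geq9$ (Theorem~\ref{thm:sparse}). Whether $2n-3$ edges are possible is left open.

Furthermore, we strengthen the necessary condition by a rule that completes copies of $K_{4,4}$. The new condition leads to an explicit description of all movable graphs of minimum degree greater than $n/3+1$ (Theorem~\ref{thm:dense}). Our proofs use no computer. The result for at most 8 vertices, which does, is quoted from~\cite{GLS}.

Figure~\ref{fig:nine} shows two deceptive graphs of the smallest possible order. The left one is 4-regular, which is the largest minimum degree possible for 9 vertices. The right one has only 16 edges.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
	\foreach \i in {0,...,8} {\node[lnode] (v\i) at ({90+40*\i}:1.8) {\i};}
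	\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/0,0/3,3/6,6/0,1/4,4/7,7/1,2/5,5/8,8/2}
		{\draw[bar] (v\i)--(v\j);}
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=1.45]
	\foreach \i/\x/\y in {1/0/0,2/0.5/-0.87,3/1/0,4/-0.5/0.87,5/0.5/0.87,6/-1/0,7/-0.5/-0.87,8/0/1.55,9/1.25/1.3}
		{\node[lnode] (w\i) at (\x,\y) {\i};}
	\foreach \i/\j in {1/2,1/7,2/7,1/4,1/8,4/8,3/5,3/9,5/9,1/5,3/4,8/9,2/3,4/6,5/6,6/7}
		{\draw[bar] (w\i)--(w\j);}
\end{tikzpicture}
\caption{Two graphs on 9 vertices that equal their constant distance closures but are not movable.}
\label{fig:nine}
\end{figure}

The paper is organized as follows. Section~\ref{sec:prelim} collects definitions, the results we quote, and the algebraic description of motions. In Section~\ref{sec:tools} we prove the stronger necessary condition and apply it to graphs of large minimum degree. In Section~\ref{sec:constructions} we construct deceptive graphs and conclude the main theorem.

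\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple and connected, and have at least one edge. We write $V_G$ and $E_G$ for the vertex and edge sets of $G$. We first recall the constant distance closure and its known properties. Then we describe motions by elements of a function field, following~\cite{GLSflexible,GLS}, and prove two lemmas on small subgraphs.

\begin{defn}
A graph $G$ is \emph{movable} if there is a labeling $\lambda\colon E_G\to\RR_+$ with infinitely many injective maps $\rho\colon V_G\to\RR^2$, counted modulo direct isometries, such that $\|\rho(u)-\rho(v)\|=\lambda(uv)$ for all $uv\in E_G$.
\end{defn}

Every connected spanning subgraph of a movable graph is movable.

\begin{defn}
A \emph{NAC-coloring} of $G$ is a surjective map $E_G\to\{\text{red},\text{blue}\}$ such that no cycle has exactly one red or exactly one blue edge. The \emph{constant distance closure} $\CDC(G)$ is obtained by repeating the following step until nothing changes: join all pairs of non-adjacent vertices that are connected by a path which is monochromatic in every NAC-coloring of the current graph. A graph $G$ is \emph{deceptive} if it is not movable and $\CDC(G)$ is not complete.
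\end{defn}

The \emph{red components} of a coloring are the connected components of the spanning subgraph of red edges, and likewise for blue. A surjective coloring is a NAC-coloring if and only if no edge has both ends in one component of the other color.

We use the following results of~\cite{GLS}. They are Theorem~3.5 with Corollary~3.8, Corollary~4.10, Lemma~3.6, Lemma~4.1 and Lemma~4.2 of that paper, respectively.

\begin{thm}\label{thm:known}
Let $G$ be a graph.
\begin{enumerate}
	\item\label{it:nec} If $G$ is movable, then $\CDC(G)$ is movable, and hence not complete.
	\item\label{it:eight} If $|V_G|\leq 8$, then $G$ is not deceptive.
	\item\label{it:mono} If $G$ is a subgraph of $G'$, then $\CDC(G)$ is a subgraph of $\CDC(G')$.
	\item\label{it:bip} If $G$ is bipartite and $|V_G|\geq3$, then $G$ is movable.
	\item\label{it:grid} If $G$ has a NAC-coloring in which each red component meets each blue component in at most one vertex, then $G$ is movable.
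\end{enumerate}
\end{thm}

A \emph{matching cut} is a partition of $V_G$ into two non-empty sets such that the edges between them form a matching.

\begin{cor}\label{cor:sufficient}
A graph with at least three vertices is movable if it is bipartite, has a cut vertex, or has a matching cut.
\end{cor}
\begin{proof}
The first case is Theorem~\ref{thm:known}(\ref{it:bip}). For a cut vertex $v$, color red all edges that meet one fixed component of $G-v$. For a matching cut, color the matching red. Color the other edges blue and apply Theorem~\ref{thm:known}(\ref{it:grid}).
\end{proof}

Suppose that $G$ is movable, and fix the position of one edge. The injective realizations with the given lengths form an infinite semialgebraic set. This set contains an arc of an irreducible real algebraic curve. Let $F$ be the complex function field of the curve. Complex conjugation induces an automorphism $f\mapsto\conj f$ of $F$, and we put $|f|^2=f\conj f$. The elements of $\CC\subset F$ are called \emph{constant}. Every element of $F$ that is algebraic over $\CC$ is constant. We call $f\neq0$ a \emph{rod} if $|f|^2$ is constant.

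Let $x_v,y_v\in F$ be the coordinates of the vertex $v$, and let $z_v=x_v+iy_v$. The functions $z_v$ are pairwise distinct. We call the family $(z_v)_{v\in V_G}$ a \emph{motion} of $G$.

\begin{defn}
The \emph{rod graph} of a motion is the graph $H$ on $V_G$ in which $u$ and $v$ are adjacent if and only if $z_u-z_v$ is a rod.
\end{defn}

The rod graph contains $G$. It is movable, as the same arc shows, and so it is not complete. For an edge $ab$ of $H$ we may replace every $z_v$ by $(z_v-z_a)/(z_b-z_a)$. This keeps the functions distinct and does not change $H$. Hence we may assume $z_a=0$ and $z_b=1$ whenever convenient.

By a valuation we mean a discrete valuation of $F$ that is trivial on $\CC$. A function $f$ is constant if $\nu(f)\geq0$ for all valuations $\nu$. Along with $\nu$, the map $\conj\nu\colon f\mapsto\nu(\conj f)$ is a valuation. If $f$ is a rod, then $\nu(\conj f)=-\nu(f)$. The second part of the next lemma is the argument by which NAC-colorings are obtained in~\cite{GLSflexible}, applied to a 4-cycle.

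\begin{lem}\label{lem:rods}
\leavevmode
\begin{enumerate}
	\item\label{it:three} If $f$, $g$ and $f-g$ are rods, then $f/g$ is constant.
	\item\label{it:four} If four rods satisfy $f_1\pm f_2\pm f_3\pm f_4=0$ and $\nu$ is a valuation, then the four numbers $\nu(f_i)$ split into two pairs of equal numbers.
\end{enumerate}
\end{lem}
\begin{proof}
For $q=f/g$, both $|q|^2$ and $|q-1|^2$ are constant. So $q\conj q$ and $q+\conj q$ are constant, and $q$ is algebraic over $\CC$. In a vanishing sum, the minimal valuation is attained at least twice. Applying this also to the conjugate sum shows that the maximum of the $\nu(f_i)$ is attained at least twice.
\end{proof}

Finally, we need that a prism either is rigid or moves by translation. This is known~\cite{GLSclassification}, and we include a short proof.

\begin{lem}\label{lem:prism}
Let a rod graph $H$ contain disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the edges $a_ib_i$ for $i=1,2,3$. Then either these six vertices form a clique of $H$, or $z_{b_i}-z_{a_i}$ does not depend on $i$.
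\end{lem}
\begin{proof}
Assume $z_{a_1}=0$ and $z_{a_2}=1$, and put $r_i=z_{b_i}-z_{a_i}$ and $t=z_{b_2}-z_{b_1}$. By Lemma~\ref{lem:rods}(\ref{it:three}), all $z_{a_i}$ are constant, and $z_{b_i}-z_{b_j}$ is a non-zero constant multiple of $t$ for $i\neq j$. We have
\[
	r_i-r_j-(z_{b_i}-z_{b_j})+(z_{a_i}-z_{a_j})=0\,.
\]
If $\nu(t)\neq0$ for some $\nu$, then Lemma~\ref{lem:rods}(\ref{it:four}) shows that exactly one of $\nu(r_i),\nu(r_j)$ is zero. This cannot hold for all three pairs $\{i,j\}$. So $t$ is constant, and hence so is every $r_i-r_j$. If some $r_i-r_j$ is non-zero, then $r_i$ is constant by Lemma~\ref{lem:rods}(\ref{it:three}). In that case all six functions are constant, and the six vertices form a clique.
\end{proof}

\section{Combinatorial tools}\label{sec:tools}

In this section we introduce a second closure operation that preserves movability. It is given by two local rules and can be computed in polynomial time. We then determine the structure of closed graphs of large minimum degree. This yields a characterization of movability, and a range in which there are no deceptive graphs.

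\begin{defn}
A graph satisfies the \emph{$K_4$-rule} if, whenever it contains a copy of $K_4$ minus an edge as a subgraph, it also contains the missing edge. The \emph{$K_{4,4}$-rule} is defined in the same way. The \emph{local closure} $\LC(G)$ is the smallest graph on $V_G$ that contains $G$ and satisfies both rules.
\end{defn}

We mostly use the $K_4$-rule in the following form:
\begin{equation}\label{eq:clique}
	\text{a vertex with two neighbors in a maximal clique belongs to that clique.}
\end{equation}
Every constant distance closure satisfies the $K_4$-rule, since two triangles with a common edge are monochromatic, of the same color, in every NAC-coloring.

The second rule is closely related to the classification of motions of complete bipartite graphs~\cite{MaeharaTokushige,WalterHusty,KovalevOrevkov}. The proof below does not need that classification.

\begin{lem}\label{lem:rules}
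Every rod graph $H$ satisfies the $K_4$-rule and the $K_{4,4}$-rule.
\end{lem}
\begin{proof}
Let $abc$ and $abc'$ be triangles of $H$, and assume $z_a=0$, $z_b=1$. Then $z_c$ and $z_{c'}$ are constant by Lemma~\ref{lem:rods}(\ref{it:three}), so $cc'\in E_H$.

Now let $a_1,\dots,a_4,b_1,\dots,b_4$ be distinct vertices such that $a_ib_j\in E_H$ for $(i,j)\neq(4,4)$, and suppose that $a_4b_4\notin E_H$. We regard $p_v=(x_v,y_v)$ as a vector over the field $\{f\in F:\conj f=f\}$, with the standard bilinear form. Put $D_{ij}=\|p_{a_i}-p_{b_j}\|^2$. For $i,j\in\{2,3,4\}$, let $\alpha_i=p_{a_i}-p_{a_1}$, $\beta_j=p_{b_j}-p_{b_1}$ and
\[
	M_{ij}=\langle\alpha_i,\beta_j\rangle=\tfrac12\,(D_{i1}+D_{1j}-D_{ij}-D_{11})\,.
\]
The entry $M_{44}$ is not constant, and all other entries are. The $3\times3$ matrix $M$ has rank at most two, so $\det M=0$. Hence the cofactor of $M_{44}$, which equals $\det(\alpha_2,\alpha_3)\det(\beta_2,\beta_3)$, vanishes. By symmetry we may assume that $\alpha_3=\tau\alpha_2$. Here $\tau\neq0,1$, because the points are distinct.

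We claim that $\langle\alpha_2,\beta_j\rangle=0$ for all $j$. Otherwise $\tau=M_{3j}/M_{2j}$ is constant, and the identity
\[
	D_{31}=(1-\tau)D_{11}+\tau D_{21}-\tau(1-\tau)\|\alpha_2\|^2
\]
shows that $a_1a_2\in E_H$. By~\eqref{eq:clique}, a maximal clique containing $a_1$ and $a_2$ then contains all $b_j$, and therefore also $a_4$. This contradicts $a_4b_4\notin E_H$ and proves the claim.

So $\beta_2,\beta_3,\beta_4$ are orthogonal to $\alpha_2\neq0$, and they are all multiples of $\beta_2$. In particular, the argument of the claim applies with the two sides exchanged, and gives $\langle\alpha_i,\beta_2\rangle=0$ for all $i$. Thus $M_{44}=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:local}
A graph $G$ is movable if and only if $\LC(G)$ is movable. In particular, if $G$ is movable, then $\LC(\CDC(G))$ is not complete.
\end{thm}
\begin{proof}
If $H$ is the rod graph of a motion of $G$, then $G\subseteq\LC(G)\subseteq H$ by Lemma~\ref{lem:rules}, and $H$ is movable. The converse holds since $G$ is a spanning subgraph of $\LC(G)$. The last statement follows with Theorem~\ref{thm:known}(\ref{it:nec}).
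\end{proof}

Lemma~\ref{lem:pentagon} below shows that this condition is strictly stronger than the one of~\cite{GLS}. We turn to graphs with $n$ vertices and minimum degree $d>n/3+1$, that is,
\begin{equation}\label{eq:dense}
	n\leq 3d-4\,.
\end{equation}
Graphs with and without triangles are treated separately.

\begin{lem}\label{lem:triangle}
Let $H$ be a non-complete graph that satisfies~\eqref{eq:dense} and the $K_4$-rule. If $H$ contains a triangle, then it has a cut vertex or a matching cut.
\end{lem}
\begin{proof}
Call a maximal clique \emph{large} if it has at least three vertices. Let $K$ be a large clique and $k=|K|$. Each vertex of $K$ has at least $d-k+1$ neighbors outside $K$. By~\eqref{eq:clique}, no such neighbor is counted twice. Hence $k(d-k+1)\leq n-k\leq 3d-4-k$, which is equivalent to
\[
	(k-3)(d-k-1)\leq-1\,.
\]
Therefore $k\geq d$. Two distinct maximal cliques share at most one vertex, so three large cliques would cover at least $3d-3>n$ vertices. Thus there are at most two large cliques.

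Fix a large clique $K$ and put $R=V_H\setminus K$. The set $R$ is non-empty, and $|R|\leq n-d\leq 2d-4$. Each vertex of $R$ has at least $d-1\geq1$ neighbors in $R$. Hence any two vertices of $R$ have a common neighbor in $R$. So every vertex of $R$ lies in a triangle inside $R$, and therefore in a large clique other than $K$. There is only one such clique $K'$, and thus $V_H=K\cup K'$.

If $K$ and $K'$ are disjoint, then the edges between them form a matching by~\eqref{eq:clique}. If $K\cap K'=\{v\}$, then~\eqref{eq:clique} excludes edges between $K\setminus\{v\}$ and $K'\setminus\{v\}$, so $v$ is a cut vertex.
\end{proof}

\begin{lem}\label{lem:trianglefree}
A triangle-free graph $H$ that satisfies~\eqref{eq:dense} and the $K_{4,4}$-rule is bipartite.
\end{lem}
\begin{proof}
Adjacent vertices of $H$ have disjoint neighborhoods. So $n\geq2d$, and~\eqref{eq:dense} gives $d\geq4$.

We first find a copy of $K_{3,3}$. Take a vertex $v$ and a set $S$ of $d$ of its neighbors, and let $T=V_H\setminus(S\cup\{v\})$. Then $|T|\leq2d-5$, and each vertex of $S$ has at least $d-1$ neighbors in $T$. For integers $d\geq4$,
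\[
	d\binom{d-1}{2}-2\binom{2d-5}{2}=\frac{d(d-5)(d-6)+16d-60}{2}>0\,.
\]
Hence some two vertices of $T$ have three common neighbors in $S$. Together with $v$, this gives a copy of $K_{3,3}$.

Choose a complete bipartite subgraph with parts $A$ and $B$, both of size at least three, such that $s=|A|+|B|$ is maximal. The sets $A$ and $B$ are independent. Let $R=V_H\setminus(A\cup B)$ and $w\in R$. Since $H$ is triangle-free, $w$ has neighbors in at most one of the two parts. If $w$ had three neighbors in one part, then the $K_{4,4}$-rule would join it to the whole part, against the maximality of $s$. So every vertex of $R$ has at most two neighbors in $A\cup B$.

Suppose that $R\neq\emptyset$. Each vertex of $R$ has at least $d-2$ neighbors in $R$. As there are no triangles, $|R|\geq2d-4$, and therefore $6\leq s\leq d$. Counting the edges between $A\cup B$ and $R$ gives
\[
	sd-\frac{s^2}{2}\ \leq\ sd-2|A||B|\ \leq\ 2(n-s)\ \leq\ 6d-8-2s\,.
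\]
This implies $(s-6)(2d-s-2)\leq-4$, which is impossible for $6\leq s\leq d$. So $R=\emptyset$ and $H$ is bipartite.
\end{proof}

The two lemmas describe all movable graphs in this range.

\begin{thm}\label{thm:dense}
For a graph $G$ with $n$ vertices and minimum degree greater than $n/3+1$, the following are equivalent:
\begin{enumerate}
	\item\label{it:d1} $G$ is movable;
	\item\label{it:d2} $\LC(G)$ is not complete;
	\item\label{it:d3} $G$ is bipartite, has a cut vertex, or has a matching cut.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:local}, (\ref{it:d1}) implies (\ref{it:d2}). If (\ref{it:d2}) holds, then Lemma~\ref{lem:triangle} or Lemma~\ref{lem:trianglefree} applies to $\LC(G)$. Each of the three properties in~(\ref{it:d3}) passes from $\LC(G)$ to its spanning subgraph $G$. Finally, the degree bound forces $n\geq4$, so (\ref{it:d3}) implies (\ref{it:d1}) by Corollary~\ref{cor:sufficient}.
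\end{proof}

\begin{rem}
The degree bound cannot be lowered. For $m\geq3$, the Cartesian product of $K_3$ and $K_m$ is regular of degree $m+1=n/3+1$. Coloring the two factors differently shows that it is movable, by Theorem~\ref{thm:known}(\ref{it:grid}); see also~\cite{Biswas}. It violates~(\ref{it:d3}), since it is 2-connected and each of its edges lies in a triangle.
\end{rem}

The constant distance closure need not satisfy the $K_{4,4}$-rule. In place of Lemma~\ref{lem:trianglefree}, we therefore use the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}: a triangle-free graph with $n$ vertices and minimum degree greater than $2n/5$ is bipartite.

\begin{cor}\label{cor:exact}
A graph $G$ with $n$ vertices and minimum degree greater than $\max\{n/3+1,\,2n/5\}$ is movable if and only if $\CDC(G)$ is not complete.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:known}(\ref{it:nec}). Suppose that $\CDC(G)$ is not complete. If it contains a triangle, then it has a cut vertex or a matching cut by Lemma~\ref{lem:triangle}. Otherwise it is bipartite by~\cite{AES}. In both cases it is movable by Corollary~\ref{cor:sufficient}, and so is $G$.
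\end{proof}

\section{Construction of deceptive graphs}\label{sec:constructions}

We now show that neither Corollary~\ref{cor:exact} nor the bound of 8 vertices can be improved. Three families are presented. The first attains the minimum degree $\lfloor n/3\rfloor+1$, the second attains $\lfloor2n/5\rfloor$, and the third has few edges. In each case the closure is controlled by the following observation.

\begin{lem}\label{lem:closed}
Given some NAC-colorings of $G$, call two edges equivalent if they have the same color in each of them. If every equivalence class is the edge set of a vertex-disjoint union of complete graphs, then $\CDC(G)=G$.
\end{lem}
\begin{proof}
A path that is monochromatic in all NAC-colorings lies in one class, and hence in one complete graph. So its ends are adjacent.
\end{proof}

\begin{lem}\label{lem:threecliques}
Let $V_G$ be partitioned into cliques $V_0,V_1,V_2$, and call the edges between different cliques cross edges. Suppose that
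\begin{enumerate}
	\item for $i\neq j$, the cross edges between $V_i$ and $V_j$ form a matching $M_{ij}$ with at least three edges, and
	\item the cross edges contain a cycle, but no triangle.
\end{enumerate}
Then $G$ is deceptive.
\end{lem}
\begin{proof}
For $\{i,j,k\}=\{0,1,2\}$, let $\delta_i$ color $M_{ij}\cup M_{ik}$ red and all other edges blue. The blue components are $V_i$ and $V_j\cup V_k$, and they contain no red edge. A red component is a vertex, an edge, or a path with two edges whose middle vertex is in $V_i$. The ends of such a path are not adjacent, since the cross edges contain no triangle. So $\delta_i$ is a NAC-coloring. The edges of the cliques are blue in all three colorings, while $M_{jk}$ is blue only in $\delta_i$. By Lemma~\ref{lem:closed} we have $\CDC(G)=G$, and this graph is not complete.

Take a cycle of cross edges. Each of its vertices has exactly one neighbor on the cycle in each of the other two cliques. So the cycle can be written as $v_0v_1\dots v_{3\ell-1}$ with $v_i\in V_{i\bmod3}$, where $\ell\geq2$.

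Suppose that $G$ has a motion with rod graph $H$. No union $V_i\cup V_j$ is a clique of $H$. Otherwise, by~\eqref{eq:clique}, a maximal clique containing it would contain the $\ell\geq2$ vertices of the cycle in $V_k$. It would then contain all of $V_k$, and $H$ would be complete.

Any three edges of $M_{ij}$ span a prism. Its six vertices do not form a clique of $H$, as otherwise $V_i\cup V_j$ would be a clique by~\eqref{eq:clique}. By Lemma~\ref{lem:prism}, there is $t_{ij}\in F$ such that $z_v-z_u=t_{ij}$ for all $uv\in M_{ij}$ with $u\in V_i$ and $v\in V_j$. Summing along the cycle gives $\ell\,(t_{01}+t_{12}+t_{20})=0$. Hence $z_{v_3}-z_{v_0}=t_{01}+t_{12}+t_{20}=0$, although $v_3\neq v_0$. So $G$ is not movable.
\end{proof}

\begin{cor}\label{cor:third}
For every $n\geq9$ there is a deceptive graph with $n$ vertices and minimum degree at least $\lfloor n/3\rfloor+1$.
\end{cor}
\begin{proof}
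Write $n=3m+r$ with $m\geq3$ and $r\in\{0,1,2\}$. We list the cross edges, and put a vertex with index $i$ into the clique $V_{i\bmod3}$.

For $r=0$, take a cycle $v_0\dots v_{3m-1}$. The resulting graph is $(m+1)$-regular. The case $m=3$ is the left graph of Figure~\ref{fig:nine}.

For $r\in\{1,2\}$, take a cycle $v_0\dots v_5$ and a disjoint path $u_0\dots u_{n-7}$. The path has at least three edges, so each $M_{ij}$ has at least three edges. The ends of the path lie in $V_0$ and $V_{r-1}$, which have $m+1$ vertices. All other vertices meet two cross edges and lie in a clique with at least $m$ vertices. So all degrees are at least $m+1$.

In both cases Lemma~\ref{lem:threecliques} applies.
\end{proof}

The second family extends the example of Jord\'an given in~\cite{GLS}, and its closure is computed as in that paper. That the graphs are not movable now follows from the two local rules.

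\begin{lem}\label{lem:pentagon}
Let $V_G$ be partitioned into non-empty independent sets $V_0,\dots,V_4$. Suppose that the edges of $G$ are all pairs between $V_i$ and $V_{i+1}$, with indices modulo~5. If $|V_2|,|V_3|\geq3$ and $|V_4|\geq2$, then $\CDC(G)=G$ and $\LC(G)$ is complete. In particular, $G$ is deceptive.
\end{lem}
\begin{proof}
Since $G$ is triangle-free, coloring the edges at one vertex red and all others blue is a NAC-coloring. These colorings distinguish any two edges, so $\CDC(G)=G$ by Lemma~\ref{lem:closed}.

Take $a_1,a_2,a_3\in V_2$, $b_1,b_2,b_3\in V_3$, $a_4\in V_4$ and $b_4\in V_1$. The $K_{4,4}$-rule shows that $a_4b_4$ is an edge of $\LC(G)$. So all of $V_1$ is joined to all of $V_4$. Consider a maximal clique of $\LC(G)$ containing an edge between $V_0$ and $V_1$. By~\eqref{eq:clique} it contains $V_4$, then $V_0$ and $V_3$, then $V_2$, and finally $V_1$. Hence $\LC(G)$ is complete, and $G$ is not movable by Theorem~\ref{thm:local}.
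\end{proof}

The smallest graph in this family has 10 vertices. We can now determine the exact range of the criterion.

\begin{thm}\label{thm:main}
Let $n$ and $d$ be positive integers. There is a deceptive graph with $n$ vertices and minimum degree at least $d$ if and only if $n\geq9$ and $d\leq\max\{n/3+1,\,2n/5\}$. In particular, the smallest deceptive graphs have exactly 9 vertices.
\end{thm}
\begin{proof}
The conditions are necessary by Theorem~\ref{thm:known}(\ref{it:eight}) and Corollary~\ref{cor:exact}. For $9\leq n\leq15$ the maximum equals $n/3+1$, and Corollary~\ref{cor:third} provides the graph.

For $n>15$ the maximum equals $2n/5$. Write $n=5k+r$ with $k\geq3$ and $0\leq r\leq4$. Apply Lemma~\ref{lem:pentagon} with $|V_i|=k+1$ for $i<r$ and $|V_i|=k$ otherwise. If $r\leq2$, then all degrees are at least $2k=\lfloor2n/5\rfloor$. If $r\geq3$, then each pair $\{V_{i-1},V_{i+1}\}$ contains one of $V_0,V_1,V_2$. So all degrees are at least $2k+1=\lfloor2n/5\rfloor$.
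\end{proof}

It remains to consider the number of edges. A deceptive graph is not movable, so it has at least $2n-3$ edges~\cite{Geiringer,Laman}. We come within one edge of this bound. Let $G_9$ be the right graph of Figure~\ref{fig:nine}, whose 16 edges are listed in Table~\ref{tab:colorings}. It arises from the movable graph $Q_1$ of~\cite{GLS} by adding the vertices 8 and 9, which complete a 4-cycle to a prism. For $n>9$, let $G_n$ be obtained from $G_9$ by adding $n-9$ vertices, each adjacent to 1 and 2.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccc}
	edges & $\delta_1$ & $\delta_2$ & $\delta_3$\\ \hline
	$12,\ 17,\ 27$ & blue & blue & blue\\
	$14,\ 18,\ 48,\ 35,\ 39,\ 59$ & red & blue & blue\\
	$15,\ 34,\ 89$ & blue & red & blue\\
	$23$ & red & red & blue\\
	$46$ & red & blue & red\\
	$56$ & blue & red & red\\
	$67$ & blue & blue & red
\end{tabular}
\caption{The edges of $G_9$ and three NAC-colorings.}
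\label{tab:colorings}
\end{table}

\begin{thm}\label{thm:sparse}
For every $n\geq9$, the graph $G_n$ has $n$ vertices and $2n-2$ edges, and it is deceptive.
\end{thm}
\begin{proof}
The colorings of Table~\ref{tab:colorings} have the following components with more than one vertex:
\[
\begin{array}{lll}
	\delta_1: & \text{red } \{1,4,6,8\},\{2,3,5,9\}, & \text{blue } \{1,2,5,6,7\},\{3,4\},\{8,9\};\\
	\delta_2: & \text{red } \{1,5,6\},\{2,3,4\},\{8,9\}, & \text{blue } \{1,2,4,6,7,8\},\{3,5,9\};\\
	\delta_3: & \text{red } \{4,5,6,7\}, & \text{blue } \{1,2,3,4,5,7,8,9\}.
\end{array}
\]
No component contains an edge of the other color, so these are NAC-colorings of $G_9$. Let $G_n'$ be obtained from $G_n$ by making $1,2,7$ and the $n-9$ added vertices a clique. Coloring this clique blue extends the three colorings to NAC-colorings of $G_n'$. By Lemma~\ref{lem:closed}, $\CDC(G_n')=G_n'$. Hence $\CDC(G_n)$ is not complete, by Theorem~\ref{thm:known}(\ref{it:mono}).

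Suppose that $G_n$ has a motion with rod graph $H$. Assume $z_1=0$ and $z_2=1$. Then $b=z_7$ is a constant different from $0$ and $1$. Put $u=z_4$, $v=z_5$ and $w=z_6$.

The triangles $148$ and $539$ form a prism with the edges $15$, $43$ and $89$. If its vertices formed a clique of $H$, then by~\eqref{eq:clique} this clique would extend to $2$, $6$, $7$ and all added vertices, and $H$ would be complete. So Lemma~\ref{lem:prism} gives $z_3=u+v$. Moreover, $u/v$ is not constant. Otherwise $45\in E_H$, and by~\eqref{eq:clique} the triangle $145$ would extend to a clique containing $3$, $8$ and $9$.

Lemma~\ref{lem:rods}(\ref{it:four}) applies to each of the following quadruples of rods:
\[
	\mathrm{(I)}\ \ 1,\ u,\ v,\ u+v-1;\qquad
	\mathrm{(II)}\ \ b,\ u,\ w-u,\ w-b;\qquad
	\mathrm{(III)}\ \ b,\ v,\ w-v,\ w-b.
\]
The situation is symmetric in $u$ and $v$. We derive a contradiction in three steps.

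\medskip\noindent
\emph{Step 1: If $\nu(w-b)=-m<0$, then $\nu(u)=\nu(v)=0$ and $\nu(\conj u-\conj v)\geq m$.}

By (II), $\{\nu(u),\nu(w-u)\}=\{0,-m\}$. If $\nu(u)=0$, then
\begin{equation}\label{eq:ub}
	\nu(\conj u-\conj b)=\nu\big(\conj{w-b}-\conj{w-u}\big)\geq m\,.
\end{equation}
By (III), the same statements hold for $v$.

Suppose that $\nu(u)=\nu(v)=-m$. Then $\nu(w-u)=\nu(w-v)=0$, and $\nu(u+v-1)=0$ by~(I). This contradicts $2u=(u+v-1)+1+(w-v)-(w-u)$.

Suppose that $\nu(u)=0$ and $\nu(v)=-m$. Then $\nu(u+v-1)=-m$ by~(I), so $\conj u-1=\conj{u+v-1}-\conj v$ has positive valuation. By~\eqref{eq:ub}, the non-zero constant $\conj b-1$ has positive valuation too, which is impossible. The case $\nu(u)=-m$, $\nu(v)=0$ is symmetric.

So $\nu(u)=\nu(v)=0$, and~\eqref{eq:ub} for $u$ and for $v$ gives $\nu(\conj u-\conj v)\geq m$.

\medskip\noindent
\emph{Step 2: The function $h=(\conj u-\conj v)\,w$ is a non-zero constant.}

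We have $h\neq0$, since $z_4\neq z_5$ and $z_6\neq z_1$. We show that $\nu(h)\geq0$ for every valuation~$\nu$. If $\nu(w-b)<0$, then $\nu(w)=\nu(w-b)$, and we use Step~1.

Otherwise $\nu(w)\geq0$. Let $m=\max\{\nu(u),\nu(v)\}$, so that $\nu(\conj u-\conj v)\geq-m$. If $m\leq0$, we are done. So assume that $\nu(u)=m>0$. If $\nu(w-b)>0$, then $\conj\nu(w-b)<0$, and Step~1 for $\conj\nu$ gives $\nu(u)=0$. Therefore $\nu(w-b)=0$, and $\nu(w-u)=m$ by~(II). Hence $\nu(w)\geq m$ and $\nu(h)\geq0$.

\medskip\noindent
\emph{Step 3: The functions $u$ and $v$ are constant.}

Let $k=|b|^2-|w-b|^2$, which is a real constant. Multiplying $|w|^2-\conj bw-b\conj w+k=0$ by $|u-v|^2$ gives
\[
	|h|^2-\conj bh\,(u-v)-b\conj h\,(\conj u-\conj v)+k\,|u-v|^2=0\,.
\]
Since $u$, $v$ and $u+v-1$ are rods, there is a constant $c$ with
\[
	|u-v|^2=2|u|^2+2|v|^2-|u+v|^2=c-(u+\conj u+v+\conj v)\,.
\]
Put $\alpha=k+\conj bh$ and $\beta=k-\conj bh$. These constants are distinct, and by the last two equations
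\begin{equation}\label{eq:linear}
	\alpha u+\conj\alpha\,\conj u+\beta v+\conj\beta\,\conj v\quad\text{is constant.}
\end{equation}
As $u/v$ is not constant, there is a valuation with $\nu(u)\neq\nu(v)$. By~(I), one of these two numbers is zero, say $\nu(v)=0$. Then exactly one of $u,\conj u$ has negative valuation, so~\eqref{eq:linear} forces $\alpha=0$. Hence $\beta\neq0$. Both the sum and the product of $\beta v$ and $\conj\beta\,\conj v$ are constant, so $v$ is constant. The constant $1-v$ is non-zero, since $z_5\neq z_2$. Lemma~\ref{lem:rods}(\ref{it:three}), applied to $u$ and $1-v$, shows that $u$ is constant as well.

\medskip
This contradicts the fact that $u/v$ is not constant. So $G_n$ is not movable.
\end{proof}

\section*{Conclusion}

We have determined all pairs of order and minimum degree for which the constant distance closure decides movability. It does so up to 8 vertices and above the degree $\max\{n/3+1,\,2n/5\}$, and counterexamples exist everywhere else. With the $K_{4,4}$-rule, the degree threshold drops to $n/3+1$. Above it, the only movable graphs are bipartite graphs and graphs with a cut vertex or a matching cut.

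For the number of edges, a gap of one remains. The sparsest deceptive graph on $n\geq9$ vertices has $2n-3$ or $2n-2$ edges, and we have not been able to decide which. The first value occurs precisely if some Laman graph on $n$ vertices is deceptive. It is thus open whether every Laman graph with a non-complete constant distance closure is movable.

\end{document}
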